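\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\tZ}{\tilde{Z}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Exc}{Exc}

\title[Minimal volumes in arbitrary characteristic]{Minimal volumes of log surfaces and of non-normal stable surfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

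\maketitle

\begin{quote}
\textsc{Abstract.} We show that the smallest volume of a non-normal stable surface is $1/462$ in characteristic $2$ and $1/231$ in every other characteristic. To do so we prove, in all characteristics, that a log canonical surface of general type with non-zero reduced boundary has volume at least $1/462$, and that the log discrepancies of a klt Calabi--Yau surface are at least $1/13$. These two bounds were known over the complex numbers. We also construct a klt stable surface of Picard rank one and volume $1/48983$ in characteristic $2$.
\end{quote}

\tableofcontents

\section{Introduction}
The volume $K_X^2$ of a stable surface is a positive rational number. Alexeev proved that these numbers satisfy the descending chain condition \cite{Ale94}, a result that underlies the boundedness of the moduli of stable surfaces; see also \cite{HK19}. In particular the volume attains a minimum on every class of stable surfaces, and one would like to know its value. The general effective bounds of \cite{AM04} are very far from the known examples.

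Koll\'ar \cite{Kol94} observed that much more can be said about log canonical (lc) pairs $(X,B)$ with a non-zero reduced boundary. These are the pairs that occur when one normalizes a non-normal stable surface. Over the complex numbers he proved that their volume is at least $1/1764$. Alexeev and W.~Liu \cite{AL19a} found such a pair of volume $1/462$, together with a klt stable surface of volume $1/48983$; see \cite{Tot24} for equations. J.~Liu and Shokurov \cite{LS23} then showed that $1/462$ is the minimum over the complex numbers.

To the best of our knowledge the optimal bound was not known in positive characteristic. Singular surfaces with no complex counterpart are common in small characteristics, and we shall see that new extremal surfaces do appear. In this article we find the optimal bound in every characteristic, both for pairs and for non-normal stable surfaces. The base field $k$ is algebraically closed throughout.

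\subsection{Minimal volumes}

\subsubsection{Non-normal stable surfaces}
Here the answer depends on the characteristic.

\begin{theoremintro}[Theorem \ref{thm:nonnormal} and Proposition \ref{prop:sharp}]\label{intro:nonnormal}
The smallest volume of a non-normal stable surface over $k$ is
$$\frac{1}{462}\quad\text{if }\operatorname{char}k=2,\qquad\qquad \frac{1}{231}\quad\text{if }\operatorname{char}k\neq 2.$$
A non-normal stable surface of volume less than $1/231$ is irreducible,  its conductor is irreducible, and it has inseparable nodes along the conductor.
\end{theoremintro}

The factor $2$ has a simple origin. In general the conductor is glued by an involution that preserves the different, and the boundary of a pair of very small volume has no such involution. So two boundary curves are needed. In characteristic $2$ one curve suffices, because it can be pinched along its Frobenius morphism \cite{Pos21}.

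\subsubsection{Log surfaces}
Theorem \ref{intro:nonnormal} is deduced from the following statement.

\begin{theoremintro}[Theorem \ref{thm:volume} and Example \ref{ex:all}]\label{intro:volume}
Let $(X,B)$ be a projective lc surface pair over $k$, with $B\neq 0$ reduced and $K_X+B$ ample. Then:
\begin{enumerate}
\item $(K_X+B)^2\geq 1/462$, and equality occurs in every characteristic;
\item if $B$ is reducible, then $(K_X+B)^2\geq 1/231$;
\item $(K_X+B)^2\geq \frac{1}{13}(K_X+B)\cdot B$.
\end{enumerate}
\end{theoremintro}

We start as in \cite{Kol94,LS23}: we lower the coefficient of the boundary and run a Minimal Model Program (MMP). This leads to the question of how close to $1$ the coefficient of a Calabi--Yau pair can be.

\begin{theoremintro}[Theorem \ref{thm:gap} and Corollary \ref{cor:gap}]\label{intro:gap}
Let $(X,bS)$ be a projective klt surface pair over $k$, with $S\neq0$ reduced and $K_X+bS\equiv 0$. Then $b\leq 10/11$ or $b=12/13$.
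\end{theoremintro}

Over the complex numbers, the optimal bound $12/13$ is one of the main results of \cite{LS23}. Our proof does not use that case, and it is the same in all characteristics. We reduce to Picard rank one. If the strict transform of $S$ on the minimal resolution is a smooth rational curve that moves, we can usually contract to a configuration of lines on $\bP^2$ or $\bP^1\times\bP^1$. In the remaining cases we blow up a suitable point until $S$ becomes a component of a Kodaira configuration. The rest of the crepant boundary then forms exactly one other Kodaira configuration, and $b$ is controlled by the two log canonical thresholds. This is done in Section \ref{sec:genusone}.

\subsection{Applications}

\subsubsection{Calabi--Yau surfaces}
Theorem \ref{intro:gap} bounds the singularities of surfaces with numerically trivial canonical divisor. The complex case of the bound $1/13$ is again in \cite{LS23}.

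\begin{theoremintro}[Corollary \ref{cor:gap}]
Let $X$ be a projective klt surface over $k$ with $K_X\equiv0$. Then every log discrepancy of $X$ is either equal to $1/13$ or at least $1/11$.
\end{theoremintro}

\subsubsection{Stable surfaces of Picard rank one}
The smallest volume that was known for a stable surface of Picard rank one is $1/6351$ \cite{AL19b}. The numerical analysis in the proof of Theorem \ref{intro:gap} has a borderline solution that can be realized in characteristic $2$, and it lowers this record considerably.

\begin{theoremintro}[Example \ref{ex:two} and Theorem \ref{thm:rankone}]
If $\operatorname{char}k=2$, there is a klt surface $X$ of Picard rank one with $K_X$ ample and $K_X^2=1/48983$. The bound of Theorem \ref{intro:volume}(1) is also attained in Picard rank one.
\end{theoremintro}

We prove no lower bound for normal stable surfaces without boundary.

\section{Preliminaries}

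\subsection{Conventions and notations}
We use the terminology of \cite{Kol13} for singularities of pairs. The \emph{log discrepancy} of a divisor is one minus its coefficient in the crepant boundary. A \emph{stable surface} is a connected projective semi-log canonical (slc) surface with ample canonical divisor. Nodes are understood as in \cite[1.41]{Kol13}, so that they may be inseparable in characteristic $2$.

The MMP and abundance hold for lc surface pairs in every characteristic \cite{Tan14}. Hence dlt blow-ups exist, and on a klt surface one can extract any single divisor of log discrepancy less than $1$. Dlt surfaces are $\bQ$-factorial, and the exceptional curves of their resolutions are rational.

\subsection{Chains and adjunction}
We write $[b_1,\dots,b_l]$ for a negative definite chain of smooth rational curves $Q_1,\dots,Q_l$ with $Q_i^2=-b_i$ on a smooth projective surface. Its \emph{determinant} is the absolute value of the determinant of its intersection matrix; the empty chain has determinant $1$. Such a chain can be contracted to a klt point of a projective surface \cite{Art62}. The following facts hold in every characteristic, see \cite[\S3.3, \S4.1]{Kol13}.

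\begin{fact}\label{fact:chain}
Let $T$ be a curve that meets such a chain transversally at a single point, which lies on $Q_1$ only. Let $N$ be the determinant of the chain and $q$ that of $Q_2,\dots,Q_l$. They are coprime, and $1\leq q<N$ if all $b_i\geq2$. Contract the chain.
\begin{enumerate}
\item The pullback of $T$ has coefficients in $\frac1N\bZ$, and $Q_1$ has coefficient $q/N$.
\item In the crepant pullback of the boundary $T$, all the $Q_i$ have coefficient less than $1$, and $Q_1$ has coefficient $1-1/N$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:lc}
Let $(X,B)$ be an lc surface pair with $B$ reduced, and let $x\in B$ be a singular point of $X$. On the minimal resolution, the preimage of $B$ has simple normal crossings above $x$, and one of the following holds.
\begin{enumerate}
\item $B$ has one branch at $x$, the exceptional locus is a chain, and the branch meets an end of it. The different has coefficient $1-1/N$, where $N$ is the determinant of the chain.
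\item $B$ has two branches at $x$, which meet the two ends of a chain of determinant $N$. Their local intersection number is $1/N$, and the different has coefficient $1$ on both.
\item $B$ has one branch at $x$, and the different has coefficient $1$.
\end{enumerate}
At smooth points of $X$ the curve $B$ is at worst nodal.
\end{fact}

Thus if $T$ is a proper component of $B$, and its normalization $T^n$ has genus $g$, then
\begin{equation}\label{eq:adj}
(K_X+B)\cdot T=2g-2+\sum_{P\in T^n}\Big(1-\frac{1}{N_P}\Big),\qquad N_P\in\{1,2,\dots,\infty\}.
\end{equation}
We call $N_P$ the \emph{order} of $P$. If $g=0$, the list of the orders different from $1$ is the \emph{type} of $T$.

\begin{lemma}\label{lem:types}
Let $\kappa>0$ be a number given by the right-hand side of \eqref{eq:adj}.
\begin{enumerate}
\item If $\kappa<3/10$, then $g=0$. The type is a triple of integers, or one of $(2,3,\infty)$, $(2,4,\infty)$, $(2,2,2,3)$, $(2,2,2,4)$.
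\item If $\kappa<1/10$, the type is $(2,3,N)$ with $7\leq N\leq14$, $(2,4,5)$, $(2,4,6)$ or $(3,3,4)$. The respective values of $\kappa$ are $\frac16-\frac1N$, $\frac1{20}$, $\frac1{12}$, $\frac1{12}$. In particular $\kappa\geq1/42$, and $\kappa\geq 1/20$ if all the orders are at most $6$.
\item If $r\geq1$ points have infinite order, then $\kappa\geq r/4$, unless the type is $(2,3,\infty)$ and $\kappa=1/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $g\geq1$, or if there are at least five points, then $\kappa\geq1/2$. Four points give $\kappa\geq1/3$ unless the type is $(2,2,2,N)$, for which $\kappa=\frac12-\frac1N$. Three points give $\kappa=1-\sum 1/N_i$. Inspecting these values proves (1), (2) and the case $r=1$ of (3). If $r=2$ then $\kappa\geq1/2$, and if $r\geq3$ then $\kappa\geq r-2$.
\end{proof}

The next two lemmas are well known and go back to Shokurov, see \cite{Kol94}. We include the short proofs.

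\begin{lemma}\label{lem:sixth}
Let $S\leq D$ be reduced divisors on a projective surface $V$, and assume that $(V,D-tS)$ is dlt for some $0<t<1/6$. If $T$ is a component of $D-S$ with $(K_V+D)\cdot T>0$, then $(K_V+D-tS)\cdot T>0$.
\end{lemma}
\begin{proof}
The curve $T$ is smooth. At a point of $T$, the different of the pair has coefficient $(m-1+j'+j(1-t))/m\leq1$. Here $m\geq1$ and $j,j'\geq0$ are integers, and $j/m$ is the local intersection number of $S$ and $T$. At each of the $r\geq0$ points of $S\cap T$ this forces $j=1$ and $j'=0$. Hence $(K_V+D)\cdot T$ has the form \eqref{eq:adj} with at least $r$ points of infinite order. It is at least $r/6$ by Lemma \ref{lem:types}, while $S\cdot T\leq r$.
\end{proof}

\begin{lemma}\label{lem:lct}
Let $S$ be a reduced divisor on a projective surface $Z$. If $(Z,(1-t)S)$ is klt for some $0<t<1/6$, then $(Z,S)$ is lc.
\end{lemma}
\begin{proof}
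Otherwise the lc threshold of $S$ is $1-t'$ with $0<t'<t$. On a dlt blow-up of $(Z,(1-t')S)$, some exceptional curve meets the strict transform of $S$. This contradicts Lemma \ref{lem:sixth}.
\end{proof}

\subsection{Curves on rational surfaces}

\begin{lemma}\label{lem:reduction}
Let $T$ be an irreducible curve with $T^2>0$ on a smooth rational surface. Contract $(-1)$-curves disjoint from $T$ as long as possible, and let $W$ be the resulting surface.
\begin{enumerate}
\item If $p_a(T)=0$, then $T$ is a line or a conic in $W=\bP^2$, or a section of $W=\bF_e$ with $T^2\geq2$.
\item If $p_a(T)\geq1$, then $-K_W\cdot T\leq 2p_a(T)+7$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $K_W+T$ is nef, then $p_a(T)\geq1$, and (2) follows from $(K_W+T)^2\geq0$ and $K_W^2\leq9$. Otherwise $K_W+T$ is negative on a $K_W$-negative extremal ray, because $T$ is nef. This ray is not spanned by a $(-1)$-curve. So $T$ is a line or a conic in $\bP^2$, or a section of $\bF_e$. A section with $T^2=1$ would be disjoint from the $(-1)$-curve of $\bF_1$.
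\end{proof}

Following \cite{Mum69}, an effective divisor $F$ on a smooth surface is an \emph{indecomposable curve of canonical type} if it is connected, its multiplicities are coprime, and $F\cdot\Gamma=K\cdot\Gamma=0$ for every component $\Gamma$. Any divisor supported on $F$ and orthogonal to all its components is a multiple of $F$. In every characteristic $F$ belongs to Kodaira's list. The table gives the number of components and the lc threshold $\lambda(F)$, which is computed on the usual log resolution.
$$
\begin{array}{c|cccccccc}
F & I_j & II & III & IV & I_j^* & IV^* & III^* & II^*\\ \hline
\text{components} & \geq1 & 1 & 2 & 3 & \geq5 & 7 & 8 & 9\\
\lambda(F) & 1 & 5/6 & 3/4 & 2/3 & 1/2 & 1/3 & 1/4 & 1/6
\end{array}
$$
If $\lambda(F)\notin\{1,1/2\}$, a unique divisor computes the threshold. Its multiplicity in the pullback of $F$ is the denominator of $\lambda(F)$.

\begin{lemma}\label{lem:rank}
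Let $F$ and $F'$ be disjoint indecomposable curves of canonical type on a smooth projective surface of Picard rank $10$. Then $\lambda(F)+\lambda(F')\geq1$.
\end{lemma}
\begin{proof}
Omit one component of each curve. The remaining ones span a negative definite sublattice of $F^\perp$, so there are at most $8$ of them. Thus $F+F'$ has at most $10$ components, and we conclude from the table.
\end{proof}

\subsection{Gluing}
We use the following description of stable surfaces. It is \cite[5.13]{Kol13} in characteristic $0$, and it is due to Posva \cite[Theorem 1 and \S4]{Pos21} in positive characteristic.

\begin{fact}\label{fact:gluing}
Via normalization, giving a stable surface $X$ is equivalent to giving the following data, subject to the connectedness of $X$:
\begin{enumerate}
\item a projective, possibly disconnected, lc surface pair $(\bar X,\bar D)$ with $\bar D$ reduced and $K_{\bar X}+\bar D$ ample;
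\item a decomposition $\bar D=\bar D_{\mathrm{sep}}+\bar D_{\mathrm{ins}}$, where $\bar D_{\mathrm{ins}}=0$ unless $\operatorname{char}k=2$;
\item an involution of the normalization of $\bar D_{\mathrm{sep}}$ that preserves the different and is not the identity on any component.
\end{enumerate}
The divisor $\bar D$ is the conductor, $\bar D_{\mathrm{ins}}$ lies above the inseparable nodes, and $K_X$ pulls back to $K_{\bar X}+\bar D$.
\end{fact}

\section{Calabi--Yau pairs of Picard rank one}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:gap}
Let $Z$ be a normal projective surface of Picard rank one, $S\neq0$ a reduced divisor, and $0<\tau<1/11$. Assume that $(Z,(1-\tau)S)$ is klt and that $K_Z+(1-\tau)S\equiv0$. Then:
\begin{enumerate}
\item $\tau=1/13$;
\item $S$ is irreducible, $(Z,S)$ is lc, and every point of $S^n$ has order at most $6$.
\end{enumerate}
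\end{theorem}

\subsection{First reductions}
The pair $(Z,S)$ is lc by Lemma \ref{lem:lct}. The surface $Z$ is birationally ruled, because $-K_Z$ is ample. A ruling over a curve of positive genus would contract all the exceptional curves of a resolution, and so it would descend to $Z$. As $\rho(Z)=1$, we conclude that $Z$ is rational.

\begin{lemma}
The curve $S$ is irreducible.
\end{lemma}
\begin{proof}
Assume not. Write $S=T+R$, where $T$ is a component of smallest degree, and let $r\geq1$ be the number of points of $T\cap R$. They have infinite order, and $T^2\leq T\cdot R\leq r$ by Fact \ref{fact:lc}. Therefore
$$0<(K_Z+S)\cdot T=\tau(T^2+T\cdot R)<r/4.$$
By Lemma \ref{lem:types} the type of $T$ is $(2,3,\infty)$, we have $r=1$, and $T^2+T\cdot R=1/(6\tau)>11/6$. Since $T\cdot R$ is the inverse of an integer, it equals $1$. So $Z$ is smooth at $T\cap R$, and $5/6<T^2\leq1$. But Fact \ref{fact:chain} gives $T^2\equiv\frac12\pm\frac13$ modulo $\bZ$, a contradiction.
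\end{proof}

\begin{notation}\label{not:main}
Let $\pi\colon\tZ\to Z$ be the minimal resolution, with exceptional locus $\Exc$, and let $\tS$ be the strict transform of $S$. Write
$$K_{\tZ}+\Delta=\pi^*(K_Z+(1-\tau)S)\equiv0.$$
The coefficients of $\Delta$ belong to $[0,1)$. Borrowing a term from \cite{AL19b}, we call \emph{survivor} a curve of $\tZ$, other than $\tS$, that is not contracted by $\pi$. Survivors have log discrepancy $1$. We set
$$\kappa=(K_Z+S)\cdot S=\tau S^2>0,\qquad d=-K_{\tZ}\cdot\tS.$$
Adjunction reads
\begin{equation}\label{eq:kappa}
\kappa=2p_a(\tS)-2+\sum_{P\in\tS\cap\Exc}\Big(1-\frac1{N_P}\Big).
\end{equation}
Since $\pi^*K_Z-K_{\tZ}$ is effective, we have
\begin{equation}\label{eq:d}
d\geq-K_Z\cdot S=(1-\tau)S^2>10\kappa.
\end{equation}
If $P\in\tS\cap\Exc$ has finite order, we denote by $q_P$ the number $q$ of its chain. By Fact \ref{fact:chain}, the exceptional curve through $P$ has log discrepancy
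\begin{equation}\label{eq:logdisc}
(1+q_P\tau)/N_P.
\end{equation}
\end{notation}

\subsection{Two curves of canonical type}\label{sec:genusone}
The following proposition is the main step. In each of its cases, giving the point $P_0$ the order $n$ would make the right-hand side of \eqref{eq:kappa} vanish.

\begin{proposition}\label{prop:genusone}
Let $P_0$ be a point of $\tS\cap\Exc$, and assume that $P_0$ has finite order or that $\tS^2\geq0$. Assume also that we are in one of the following cases, which define an integer $n$.
\begin{itemize}
\item $n=1$: $p_a(\tS)=1$, and $\tS\cap\Exc$ has no other point.
\item $n=2$: $\tS\cong\bP^1$, and the other points have orders $2,2,2$.
\item $n=3$: $\tS\cong\bP^1$, and the other points have orders $3,3$ and the same $q_P$.
\item $n=4$: $\tS\cong\bP^1$, and the other points have orders $2,4$.
\item $n=6$: $\tS\cong\bP^1$, and the other points have orders $2,3$.
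\end{itemize}
Then $\tau=1/13$ and $n\in\{3,4\}$.
\end{proposition}
\begin{proof}
The proof has five steps.

\medskip
\textsc{Step 1: A divisor of square zero.}
Put $\sigma=\tS^2+\sum_{P\neq P_0}q_P/N_P$. In each case the denominator of $\sigma$ is exactly $n$. Let $Q_0=\tS$, and let $Q_1$ be the exceptional curve through $P_0$. We give these curves the coprime integral weights $\varphi_0=n$ and $\varphi_1=-n\sigma$.

If $\sigma>0$, then $\varphi_1<0$ and we assign no other weight. Otherwise $P_0$ has finite order. Let $Q_1,\dots,Q_l$ be its chain, let $Q_{l+1}$ be a general germ of curve transverse to $Q_l$, and set $\varphi_{i+1}=-Q_i^2\varphi_i-\varphi_{i-1}$. Consecutive weights are coprime, and
$$\varphi_{l+1}=N_{P_0}\varphi_1-q_{P_0}\varphi_0=-nN_{P_0}S^2<0.$$

In both cases, consider the first curve whose weight is not positive. If its weight is zero, call it $C$. If not, blow up its intersection with the previous curve, and give the new curve the sum of the two weights. Repeat this at the node where the sign changes. By the Euclidean algorithm we arrive at a curve $C$ of weight zero. Let $Y\to\tZ$ be the resulting morphism. We keep the same names for strict transforms.

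We define an effective divisor $\Phi$ on $Y$. The curves from $\tS$ up to $C$ appear with their weights. The chains at the points $P\neq P_0$ appear with their coefficients in $n\pi^*S$; these are integers, since $N_P$ divides $n$. By construction $\Phi\cdot\Gamma=0$ for every component $\Gamma$ of $\Phi$, so $\Phi$ is nef and $\Phi^2=0$. The neighbour of $C$ in $\Phi$ has weight $1$. Hence $\Phi\cdot C=1$, and the chain strictly between $\tS$ and $C$ has determinant $n$.

\medskip
\textsc{Step 2: The crepant boundary on $Y$.}
Let $\Theta$ be the $\bQ$-divisor supported on $\Phi$ that has coefficient $1$ along $\tS$ and satisfies $(K_Y+\Theta)\cdot\Gamma=0$ for the other components $\Gamma$. By Fact \ref{fact:chain}, the pair $(Y,\Theta)$ is sub-lc and
$$(K_Y+\Theta)\cdot\tS=2p_a(\tS)-2+\sum_{P\neq P_0}\Big(1-\frac1{N_P}\Big)+\Big(1-\frac1n\Big)=0.$$
It follows that $K_Y\cdot\Phi=0$.

Let $\Delta_Y$ be the crepant pullback of $\Delta$. Then $\Delta_Y\cdot\Phi=0$. Among $\tS$ and the curves contracted by $Y\to Z$, only $C$ has non-zero intersection with $\Phi$. So $C$ has log discrepancy $1$. The log discrepancies of the successive exceptional curves of $Y\to\tZ$ increase, since each is the sum of those of the two curves through its center. The last of these curves is $C$. Therefore $\Delta_Y$ is effective.

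\medskip
\textsc{Step 3: An anticanonical model.}
Contract $(-1)$-curves orthogonal to $\Phi$ as long as possible. We obtain $h\colon Y\to Y_0$ with $\Phi=h^*\Phi_0$. The curve $C_0=h(C)$ satisfies $C_0\cdot\Phi_0=1$.

By Riemann--Roch, $K_{Y_0}+\Phi_0$ is linearly equivalent to an effective divisor, whose components are orthogonal to $\Phi_0$. A curve on which it is negative would be a $(-1)$-curve orthogonal to $\Phi_0$, so it is nef. The Hodge index theorem gives $K_{Y_0}+\Phi_0\equiv a\Phi_0$ with $a\geq0$, and intersecting with $C_0$ shows that $a$ is an integer. As $K_{Y_0}$ is not nef, $a=0$. Thus
$$-K_{Y_0}\equiv\Phi_0,\qquad\rho(Y_0)=10,$$
and $\Phi_0$ is an indecomposable curve of canonical type.

Near $\Phi$ the morphism $h$ is crepant for $\Theta$, and $h_*\Theta$ is orthogonal to the components of $\Phi_0$. So $h_*\Theta=\lambda_0\Phi_0$, where $\lambda_0=\lambda(\Phi_0)$, and $\tS$ computes this threshold. Since $\tS$ has multiplicity $n$ in $\Phi$, the number $n\lambda_0$ is an integer. If $\lambda_0\notin\{1,1/2\}$, then $n$ is the denominator of $\lambda_0$. We set $x=1-\lambda_0$.

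\medskip
\textsc{Step 4: The second curve.}
The pair $(Y_0,h_*\Delta_Y)$ is klt, and $h_*\Delta_Y\equiv\Phi_0$. Hence each connected component of $h_*\Delta_Y$ is orthogonal to its own irreducible components, and so is $K_{Y_0}$. We can therefore write
$$h_*\Delta_Y=\delta\Phi_0+\sum_j\gamma_jF_j,\qquad\gamma_j>0,$$
where $\Phi_0$ and the $F_j$ are pairwise disjoint indecomposable curves of canonical type. We have $F_j\equiv\iota_j\Phi_0$, where $\iota_j=C_0\cdot F_j$ is a positive integer. The log discrepancy of $\tS$ is $\tau=n(\lambda_0-\delta)$. Consequently
\begin{equation}\label{eq:sum}
0<\sum_j\iota_j\gamma_j=1-\delta=x+\frac\tau n<1.
\end{equation}

Let $E$ be a component of $h^*F_j$, with multiplicity $m(E)\geq1$ and with coefficient $\nu(E)\geq0$ in $K_Y-h^*K_{Y_0}$. Its coefficient in $\Delta_Y$ is $\gamma_jm(E)-\nu(E)$. Choose $E$ so that it meets $C$. Then $m(E)\leq\iota_j$, so $0<\gamma_jm(E)<1$, and the coefficient of $E$ cannot vanish. Hence $E$ is contracted by $Y\to Z$. But $C$ meets at most one such curve outside $\Phi$. This shows that there is exactly one index $j$, which we drop from the notation.

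Since $(h^*F)^2=0$, some component $E$ of $h^*F$ is not contracted by $Y\to Z$. It has coefficient $0$ in $\Delta_Y$. Put $m=m(E)$, $\nu=\nu(E)$ and $\lambda=\lambda(F)$. Then
\begin{equation}\label{eq:gamma}
\gamma=\frac\nu m<\lambda\leq\frac{\nu+1}m,\qquad\iota\gamma=x+\frac\tau n.
\end{equation}
As $nx$ is an integer, $m\tau$ is a positive integer, and so $m\geq12$. In particular $\gamma\geq\lambda-1/12$. If $\lambda\notin\{1,1/2\}$, the curve $E$ does not compute the threshold of $F$, so that $\lambda m<\nu+1$. Finally, Lemma \ref{lem:rank} gives $x\leq\lambda$.

\medskip
\textsc{Step 5: Solving the equation.}
Assume first that $\lambda=1/6$. Then $12\leq m\leq6\nu+5$, hence $2/17\leq\gamma<1/6$. If $x=0$, then \eqref{eq:gamma} gives $\iota\gamma<1/11$. If $x=1/6$, then $n=6$ and $1/6<\iota\gamma<2/11$. Both are impossible.

So $\lambda\geq1/4$ and $\gamma\geq1/6$. This rules out $x=0$, and therefore $n\geq2$. Now
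$$\iota\gamma<x+\tfrac1{22}\leq\lambda+\tfrac1{22}\leq\gamma+\tfrac1{12}+\tfrac1{22}<2\gamma,$$
so $\iota=1$. It follows that $0<\lambda-x<\frac1{12}+\frac1{22}$, that is, $\lambda-x=1/12$. Four cases remain.
\begin{enumerate}
\item $(x,\lambda,n)=(\frac16,\frac14,6)$. Then $12\leq m\leq4\nu+3$, and $\tau=6\nu/m-1\geq1/5$.
\item $(x,\lambda,n)=(\frac14,\frac13,4)$. Then $12\leq m\leq3\nu+2$, and $\tau=4\nu/m-1\geq1/7$.
\item $(x,\lambda,n)=(\frac23,\frac34,3)$. Then $4\nu\geq3m-3$, so $\tau=3\nu/m-2\geq\frac14-\frac9{4m}$ and $m\leq14$. The pair $(m,\nu)$ is $(13,9)$ or $(14,10)$, and $\tau$ is $1/13$ or $1/7$.
\item $(x,\lambda,n)=(\frac34,\frac56,4)$. Then $6\nu\geq5m-5$, so $\tau=4\nu/m-3\geq\frac13-\frac{10}{3m}$ and $m\leq13$. The pair $(m,\nu)$ is $(13,10)$, and $\tau=1/13$.
\end{enumerate}
Since $\tau<1/11$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}
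We shall contract $\tZ$ to various smooth surfaces $W$, by morphisms that are isomorphisms near $\tS$. We write the image of $\Delta$ as
$$\Delta_W=(1-\tau)\tS+\Delta'.$$
The pair $(W,\Delta_W)$ is klt and $K_W+\Delta_W\equiv0$. Since $\Delta$ is effective, every blow-up in $\tZ\to W$ is centered at a point where the crepant boundary has multiplicity at least $1$. In particular, \emph{if $\Delta_W$ has simple normal crossings, then only nodes are blown up.} In that case, the curves above a node of $\Delta_W$ form a possibly empty chain, which we call an \emph{arm}.

Consider an arm between two curves $A$ and $A'$ with log discrepancies $a$ and $a'$. If it is not empty, the curve next to $A$ has log discrepancy $a'+va$, where $v\geq1$ is the number of blow-ups of the arm that are centered on $A$. If this curve is also next to $A'$, then $v=1$.

\medskip
\textsc{Step 1: The curve $\tS$ is smooth and rational.}
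Assume that $p=p_a(\tS)\geq1$. Then $\tS^2=d+2p-2>0$. By \eqref{eq:d} and Lemma \ref{lem:reduction} we have $10\kappa<2p+7$. In view of \eqref{eq:kappa}, this forces $p=1$ and shows that $\tS\cap\Exc$ is a single point. This is the case $n=1$ of Proposition \ref{prop:genusone}, which does not occur. From now on $\tS\cong\bP^1$ and $\tS^2=d-2$.

\medskip
\textsc{Step 2: We have $d\leq3$.}
Assume that $s=\tS^2\geq2$. Let $E$ be an exceptional curve with $E^2=-b$ and $E\cdot\tS=j>0$, and let $c<1$ be its coefficient in $\Delta$. We have $j\leq2$ by Fact \ref{fact:lc}. The equation $(K_{\tZ}+\Delta)\cdot E=0$ gives $bc\geq b-2+j(1-\tau)$. Hence
\begin{equation}\label{eq:coeff}
c\geq\frac{1-\tau}2>4\tau,\qquad\text{and}\qquad c\geq1-\tau\ \text{ if }j=2.
\end{equation}

Let $W$ be given by Lemma \ref{lem:reduction}. If $\tS$ is a conic in $\bP^2$, then $\Delta'$ has degree $1+2\tau$ and consists of lines with coefficients in $[1-\tau,1)$. This is impossible. So $W=\bF_e$. Let $f$ be a fiber and $\Sigma$ a minimal section. Then
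$$\tS\equiv\Sigma+\tfrac{s+e}2f,\qquad\Delta'\cdot f=1+\tau.$$

Suppose that a horizontal component $\Gamma$ of $\Delta'$ satisfies $\Gamma\cdot\tS=2$. By \eqref{eq:coeff} it is a section, and the other components contribute to $\Delta'\cdot f$ a number $c'\in(\tau,2\tau]$. Again by \eqref{eq:coeff}, the other horizontal components are disjoint from $\tS$. So there is only one, it is $\Sigma$, and $e=s$. Now $2=\Gamma\cdot\tS=\Gamma\cdot\Sigma+s$ gives $e=2$ and $\Gamma\cdot\Sigma=0$. The equation $(K_W+\Delta_W)\cdot\Sigma=0$ then shows that the coefficients of the fibers in $\Delta'$ add up to $2c'\in(0,4\tau]$. This contradicts \eqref{eq:coeff}.

Thus $\Gamma\cdot\tS\leq1$ for every horizontal component of $\Delta'$. Since $\Delta'\cdot f>1$, one of them differs from $\Sigma$, and for it $\Gamma\cdot\tS\geq(s+e)/2$. Hence $s=2$, $e=0$, and $\Delta'$ is a union of fibers of the two rulings of $\bP^1\times\bP^1$. In each ruling the coefficients add up to $1+\tau$, so each ruling contains at least two components.

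Here $d=4$, so $\kappa<2/5$. By \eqref{eq:kappa} there are exactly four components, and at least two of them meet $\tS$ at points of order $2$. These two have coefficient $(1-\tau)/2$, so they belong to different rulings. They are disjoint on $\tZ$, so their common point on $W$ is blown up. But $\Delta_W$ has multiplicity $1-\tau$ there, a contradiction.

\medskip
\textsc{Step 3: The remaining types.}
We now have $\kappa<3/10$. Proposition \ref{prop:genusone} excludes the types $(2,2,2,N)$ and $(2,3,N)$. It also applies to $(2,3,\infty)$, because then $\kappa=1/6$ and $d\geq2$. By Lemma \ref{lem:types}, the type $(N_1,N_2,N_3)$ of $S$ consists of three integers or is $(2,4,\infty)$.

Let $Q_1,Q_2,Q_3$ be the exceptional curves that meet $\tS$, and let $a_i>0$ be their log discrepancies. By Fact \ref{fact:lc} they lie above three distinct points of $Z$. If $N_i$ is finite, then $Q_i$ is an end of a chain, so it meets at most one other exceptional curve.

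\medskip
\textsc{Step 4: The case $d=3$.}
By Lemma \ref{lem:reduction} we contract to $W=\bP^2$, where $\tS$ and the $Q_i$ are lines. We have $a_1+a_2+a_3=1-\tau$. The lines $Q_i$ are not concurrent, since $(W,\Delta_W)$ is klt. So $\tZ$ is obtained by inserting three arms into the triangle that they form.

Each arm contains a survivor, because the $Q_i$ lie above distinct points. Counting the contracted curves, we find that $\rho(Z)$ is the number of survivors in the arms minus $2$. So each arm contains exactly one.

If $N_i$ is finite, one of the two neighbours of $Q_i$ in the arms is a survivor. Thus $a_j+v_ia_i=1$ for some $j\neq i$ and some integer $v_i$. We have $v_i\geq2$, because $a_i+a_j<1$. Hence $a_i<1/2$, and $N_i\neq2$ by \eqref{eq:logdisc}. In particular all the $N_i$ are finite. No survivor is next to two of the $Q_i$, so the three equations come from three different arms. After renumbering they read
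$$a_2+v_1a_1=a_3+v_2a_2=a_1+v_3a_3=1.$$
Put $M=(v_1-1)(v_2-1)(v_3-1)$. Solving the system gives
$$\tau=\frac{M-1}{v_1v_2v_3+1}\geq\frac{M-1}{4M+5}.$$
For the inequality, apply twice $(1+u)(1+u')\leq2(1+uu')$, which is valid for $u,u'\geq1$. If $M\geq3$ then $\tau\geq2/17$. So $M=2$, we have $\tau=1/13$, and the $a_i$ are $3/13$, $4/13$, $5/13$ in some order. Finally \eqref{eq:logdisc} yields $3N_i\leq13+(N_i-1)$, that is, $N_i\leq6$.

\medskip
\textsc{Step 5: The case $d=2$ does not occur.}
Here $\kappa<1/5$, so the $N_i$ are finite. The curve $\tS$ is a fiber of a ruling, and the $Q_i$ are disjoint sections.

A reducible fiber contains a $(-1)$-curve of multiplicity at least $2$, or two $(-1)$-curves. Either way it contains a $(-1)$-curve that meets at most one $Q_i$. Contracting such curves keeps the sections disjoint, and we end with $W=\bP^1\times\bP^1$. On this surface
$$\Delta'=\sum_{i=1}^3(1-a_i)Q_i+\sum_{j=1}^Jx_jf_j,\qquad\sum a_i=1,\qquad\sum x_j=1+\tau,$$
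where the $f_j$ are fibers and $0<x_j<1$. In particular $J\geq2$, and the $f_j$ are contracted by $\pi$.

Three arms start from each $f_j$. At least two of them contain a survivor, since the $Q_i$ lie above distinct points. On the other hand, $\rho(Z)=1$ means that the arms contain $J+2$ survivors in total. Hence $J=2$, and each fiber has two arms with one survivor and one arm with none. The latter arm is empty, because $\pi$ contracts no $(-1)$-curve. So each $f_j$ meets one of the $Q_i$ on $\tZ$. Since $Q_i$ is an end of its chain, it cannot meet both $f_j$. Say that $f_1$ meets $Q_3$ and that $f_2$ meets $Q_2$.

The neighbour of $Q_2$ in the first fiber is then a survivor, and so is the neighbour of $Q_3$ in the second fiber. This gives
$$x_1=va_2,\qquad x_2=wa_3,\qquad\text{where }v=-Q_2^2\geq2,\quad w=-Q_3^2\geq2.$$
As $v\geq2$, the neighbour of $f_1$ in the arm towards $Q_2$ is not a survivor. So $f_1$ already meets two exceptional curves. It belongs to a chain, hence its neighbour in the arm towards $Q_1$ is a survivor. The same holds for $f_2$. Therefore $a_1+u_j(1-x_j)=1$ for some integers $u_1,u_2\geq1$. One of these two survivors is next to $Q_1$, so by symmetry we may assume that $u_1=1$. Put $u=u_2$. The equations become
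$$x_1=1-u(1-x_2),\qquad x_1\Big(1+\frac1v\Big)+\frac{x_2}w=1,$$
and they give
$$\tau=x_1+x_2-1=\frac{uv(w-1)-w}{uw(v+1)+v}.$$
The inequality $\tau<1/11$ is equivalent to $u(10vw-11v-w)<11w+v$. If $u\geq2$, it implies $20<23/w+13/v$, which is false. If $u=1$, it reads $1/v+1/w>5/6$. Then $v=w=2$ and $\tau=0$, a contradiction.

\medskip
\textsc{Step 6: The case $d=1$.}
Here $\kappa<1/10$, so the type is $(2,4,5)$, $(2,4,6)$ or $(3,3,4)$. In the last case $\tS^2=-1$ and $S^2=\kappa/\tau>11/12$, which forces $q_P=2$ at both points of order $3$. So Proposition \ref{prop:genusone} applies to all three types and gives $\tau=1/13$. This completes the proof of Theorem \ref{thm:gap}. \qed

\begin{remark}
The configuration found in Step 4, with $(v_1,v_2,v_3)=(2,2,3)$, exists over every field. So the value $\tau=1/13$ occurs in every characteristic.
\end{remark}

\begin{corollary}\label{cor:gap}
Let $X$ be a projective surface over $k$.
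\begin{enumerate}
\item If $(X,bS)$ is klt, with $S\neq0$ reduced and $K_X+bS\equiv0$, then $b\leq10/11$ or $b=12/13$.
\item If $X$ is klt and $K_X\equiv0$, then every log discrepancy of $X$ is equal to $1/13$ or is at least $1/11$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) we may assume that $b>0$. A $K_X$-MMP is crepant for the pair, and it ends with a Mori fiber space. If the base is a curve, then $2/b$ is an integer and $b\leq2/3$. Otherwise we apply Theorem \ref{thm:gap}. For (2), extract a divisor of log discrepancy less than $1$ and apply (1).
\end{proof}

\section{Lower bounds for the volume}

\subsection{Log surfaces}

\begin{proposition}\label{prop:threshold}
Let $(X,B)$ be a projective lc surface pair, with $B$ reduced and $L=K_X+B$ ample. Let $S\neq0$ be a sum of distinct components of $B$. Then:
\begin{enumerate}
\item $L^2\geq\frac1{13}L\cdot S$;
\item if $L^2<\frac1{11}L\cdot S$, then some component $T$ of $S$ satisfies $L\cdot T\geq1/20$.
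\end{enumerate}
\end{proposition}
\begin{proof}
Let $t\in\{1/13,1/11\}$ and assume that $L^2<tL\cdot S$. Let $\mu\colon Y\to X$ be a log resolution, and let $D$ be the reduced sum of the exceptional curves and of the strict transform of $B$. Denote by $S_Y$ the strict transform of $S$. We have $\mu^*L=K_Y+B_Y$ with $B_Y\leq D$, so $K_Y+D$ is big. On the other hand
$$\mu^*L\cdot(K_Y+D-tS_Y)=L^2-tL\cdot S<0.$$
Hence a $(K_Y+D-tS_Y)$-MMP $g\colon Y\to Z$ ends with a Mori fiber space. Put $D_Z=g_*D$ and $S_Z=g_*S_Y$. The pair $(Z,D_Z-tS_Z)$ is dlt and $K_Z+D_Z$ is big.

If the base were a curve, a general fiber $f$ would satisfy $K_Z\cdot f=-2$ and $D_Z\cdot f\geq3$. Then $(K_Z+D_Z-tS_Z)\cdot f\geq1-3t>0$, which is absurd. So $\rho(Z)=1$, the divisor $K_Z+D_Z$ is ample, and $K_Z+D_Z-tS_Z$ is anti-ample.

Lemma \ref{lem:sixth} shows that $D_Z=S_Z$, and $(Z,S_Z)$ is lc by Lemma \ref{lem:lct}. There is $\tau\in(0,t)$ with $K_Z+(1-\tau)S_Z\equiv0$, and the corresponding pair is klt by convexity. Theorem \ref{thm:gap} gives $\tau=1/13$. For $t=1/13$ this is a contradiction, which proves (1).

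Let $t=1/11$. The curve $S_Z$ is irreducible, so it comes from a component $T$ of $S$. Write $g^*(K_Z+S_Z)=K_Y+\Gamma$. The divisor $B_Y-\Gamma$ is $g$-nef, and $g_*(\Gamma-B_Y)\geq0$. By the negativity lemma $\Gamma\geq B_Y$. Both divisors have coefficient $1$ along the strict transform of $T$. Restricting to this curve, we see that the different of $(X,B)$ on $T^n$ is at most that of $(Z,S_Z)$. Hence all the points of $T^n$ have order at most $6$ for $(X,B)$, and $L\cdot T\geq1/20$ by Lemma \ref{lem:types}.
\end{proof}

\begin{theorem}\label{thm:volume}
Let $(X,B)$ be a projective lc surface pair, with $B\neq0$ reduced and $L=K_X+B$ ample. Then $L^2\geq\frac1{13}L\cdot B$ and $L^2\geq1/462$. If $B$ is reducible, then $L^2\geq1/231$.
\end{theorem}
\begin{proof}
The first inequality is Proposition \ref{prop:threshold}(1) with $S=B$. Every component of $B$ has $L$-degree at least $1/42$. Taking for $S$ one component, we get
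$$L^2\geq\min\Big\{\frac1{11}\cdot\frac1{42},\ \frac1{13}\cdot\frac1{20}\Big\}=\frac1{462}.$$
Taking for $S$ the sum of two components, we get
\[L^2\geq\min\Big\{\frac1{11}\cdot\frac2{42},\ \frac1{13}\Big(\frac1{20}+\frac1{42}\Big)\Big\}=\frac1{231}.\qedhere\]
\end{proof}

\subsection{Non-normal stable surfaces}

\begin{theorem}\label{thm:nonnormal}
Let $X$ be a non-normal stable surface with $r$ irreducible components, and let $(\bar X,\bar D)$ be its normalization. Then $K_X^2\geq r/462$. If $K_X^2<1/231$, then $\bar X$ and $\bar D$ are irreducible and $\bar D=\bar D_{\mathrm{ins}}$. In particular $\operatorname{char}k=2$ in that case.
\end{theorem}
\begin{proof}
The surface $X$ is connected and $S_2$, so it is connected in codimension one. Hence every component of $\bar X$ contains a component of $\bar D$, and Theorem \ref{thm:volume} gives $K_X^2\geq r/462$. If $K_X^2<1/231$, the same theorem shows that $\bar X$ and $\bar D$ are irreducible, and that
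$$(K_{\bar X}+\bar D)\cdot\bar D<\frac{13}{231}<\frac1{12}.$$
By Lemma \ref{lem:types}, $\bar D^n\cong\bP^1$ and its type consists of three distinct numbers. An automorphism that preserves the different fixes three points, so it is the identity. By Fact \ref{fact:gluing} we must have $\bar D_{\mathrm{sep}}=0$.
\end{proof}

\section{Extremal surfaces}
For $\tau=1/11$, $n=6$ and $x=1/6$, the conditions \eqref{eq:gamma} have the two solutions
$$(\iota,\gamma,\lambda)=(1,\tfrac2{11},\tfrac14)\qquad\text{and}\qquad(\iota,\gamma,\lambda)=(2,\tfrac1{11},\tfrac16).$$
We now realize both. The first gives the volume found in \cite{AL19a}. We realize the second in characteristic $2$.

\begin{notation}\label{not:cusp}
In $\bP^2$, consider the cuspidal cubic $\Gamma=(y^2z=x^3)$, the point $O=(0:1:0)$, and the lines $\ell_\infty=(z=0)$ and $\ell=(x=z)$. We have $\ell_\infty\cdot\Gamma=3O$. The line $\ell$ meets $\Gamma$ at $O$ and at $(1:\pm1:1)$.

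In both examples we choose a boundary of degree $3$ in which $\Gamma$ has coefficient $9/11$, and whose other components avoid the cusp. We begin with the three blow-ups that give a log resolution of the cusp. They produce curves $c_1,c_2,T$ with self-intersections $-3,-2,-1$ and crepant coefficients $7/11$, $5/11$, $10/11$. The curve $T$ meets $c_1$, $c_2$ and $\Gamma$, and $\Gamma^2$ drops from $9$ to $3$.
\end{notation}

\begin{example}[Any characteristic]\label{ex:all}
Take the boundary $\frac1{11}(9\Gamma+4\ell_\infty+2\ell)$. After resolving the cusp, make the following blow-ups.
\begin{enumerate}
\item Blow up six times at $O$, following $\Gamma$. The curves $o_1,\dots,o_6$ have coefficients $\frac1{11}(4,6,8,6,4,2)$.
\item Blow up the two remaining points of $\ell\cap\Gamma$, which are infinitely near in characteristic $2$. The new curves have coefficient $0$.
\item Blow up $o_3\cap o_4$ to get a curve $e$ of coefficient $3/11$. Then blow up $o_3\cap e$ to get a curve of coefficient $0$.
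\end{enumerate}
Contract $c_1$, $c_2$ and the two chains
$$(\Gamma,o_6,o_5,o_4,e)=[5,1,2,3,2],\qquad(\ell_\infty,o_3,o_2,o_1,\ell)=[2,4,2,2,2].$$
The first chain blows down to $[3,2,2]$, of determinant $7$. Let $Z$ be the resulting surface and $S$ the image of $T$. Then $(Z,S)$ is plt. We have contracted every curve with non-zero coefficient except $T$, so $K_Z+\frac{10}{11}S\equiv0$. Moreover
$$S^2=-1+\frac13+\frac12+\frac37=\frac{11}{42}.$$
Thus $K_Z+S\equiv\frac1{11}S$ is nef and big, of volume $1/462$. Its ample model contracts only curves disjoint from $S$, and it attains the bound of Theorem \ref{thm:volume}.
\end{example}

\begin{proposition}\label{prop:sharp}
Over every $k$ there is a non-normal stable surface of volume $1/231$. If $\operatorname{char}k=2$, there is one of volume $1/462$.
\end{proposition}
\begin{proof}
Let $(X,B)$ be the ample model in Example \ref{ex:all}. Apply Fact \ref{fact:gluing} to two copies of $(X,B)$, with the involution that exchanges the two boundaries. In characteristic $2$, apply it also to a single copy, with $\bar D_{\mathrm{ins}}=B$.
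\end{proof}

\begin{example}[Characteristic $2$]\label{ex:two}
Assume that $\operatorname{char}k=2$ and let $P=(1:1:1)$. Then $\ell\cdot\Gamma=2P+O$. The smooth conic $Q=((x+y+z)^2=xz)$ satisfies $Q\cdot\Gamma=6P$, as one sees from the parametrization $(t^2:t^3:1)$ of $\Gamma$. Take the boundary $\frac1{11}(9\Gamma+4\ell+Q)$. After resolving the cusp, make the following blow-ups.
\begin{enumerate}
\item Blow up seven times at $P$, following $\Gamma$. The curves $p_1,\dots,p_7$ have coefficients $\frac1{11}(3,6,5,4,3,2,0)$.
\item Blow up $p_2\cap p_3$. The new curve has coefficient $0$.
\end{enumerate}
We obtain a surface $V$ of Picard rank $12$. Contract $c_1$, $c_2$ and the two chains
$$(\Gamma,\ell,p_2,p_1)=[4,1,3,2],\qquad(p_3,p_4,p_5,p_6,Q)=[3,2,2,2,2].$$
These are $11$ curves, so the resulting surface $Z$ has Picard rank one. The first chain again blows down to $[3,2,2]$. As in Example \ref{ex:all}, the pair $(Z,S)$ is plt, $K_Z+S\equiv\frac1{11}S$ and $S^2=11/42$. So $K_Z+S$ is ample, of volume $1/462$.
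\end{example}

We can pass from this pair to a surface without boundary by blowing up one more node, as is done in \cite{AL19a}.

\begin{theorem}\label{thm:rankone}
If $\operatorname{char}k=2$, there is a projective klt surface $X$ with $\rho(X)=1$, with $K_X$ ample and $K_X^2=1/48983$.
\end{theorem}
\begin{proof}
On the surface $V$ of Example \ref{ex:two}, blow up ten times at $T\cap\Gamma$, following $T$. The $j$-th exceptional curve $g_j$ has coefficient $(9-j)/11$. The new surface has Picard rank $22$. It contains the three disjoint chains
\begin{align*}
(c_1,T,c_2)&=[3,11,2],\\
(g_9,\dots,g_1,\Gamma,\ell,p_2,p_1)&=[\underbrace{2,\dots,2}_9,5,1,3,2],\\
(p_3,p_4,p_5,p_6,Q)&=[3,2,2,2,2].
\end{align*}
The second one blows down to $[2,\dots,2,4,2,2]$. Their determinants are $61$, $73$ and $11$. Contracting these $21$ curves gives a projective klt surface $X$ with $\rho(X)=1$.

Let $G\subset X$ be the image of $g_{10}$. It is the only remaining curve with non-zero coefficient, so $K_X\equiv\frac1{11}G$ is ample. The $(-1)$-curve $g_{10}$ meets $T$ and $g_9$, whose coefficients in the pullback of $G$ are $6/61$ and $66/73$. Therefore
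\[G^2=-1+\frac6{61}+\frac{66}{73}=\frac{11}{61\cdot73},\qquad K_X^2=\frac1{11\cdot61\cdot73}=\frac1{48983}.\qedhere\]
\end{proof}

\end{document}
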